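\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ucirc}{\mathbb{S}^1}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Recurrent Critical Leaves: A Short Proof]
{Recurrent Critical Leaves of Wandering Polygons: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $N$-gon inscribed in the unit circle is \emph{wandering} under
$z\mapsto z^d$ if the successive images of its vertices span pairwise
disjoint $N$-gons. Childers proved that such a polygon accumulates on
at least $N-1$ recurrent critical chords with pairwise disjoint
infinite orbits, and that these chords share an $\omega$-limit set
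which meets every limit leaf.

We give a short, self-contained proof. One compactness lemma describes
the dynamics near a limit of the polygons. The critical orbits are
then counted at a single length scale, and recurrence follows by
induction on time. The same argument gives Childers' inequality for
collections of wandering polygons.
\end{abstract}

\maketitle

\section{Introduction}

Much of the dynamics of a polynomial can be read from its critical
orbits. Every attracting cycle attracts one of them \cite{F}, and
every Cremer point lies in the $\omega$-limit set of a
\emph{recurrent} one \cite{M}. Childers \cite{C} showed that a
wandering polygon, the combinatorial model of a wandering branch point
of a Julia set, requires several recurrent critical orbits. His result
is one of the ingredients of the extended Fatou--Shishikura inequality
of \cite{BCLOS}. Our purpose is to give it a simpler proof.

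We identify the unit circle $\ucirc$ with $\mathbb{R}/\mathbb{Z}$, fix
$d\ge2$, and put $f(x)=dx$. For $B\subset\ucirc$ we write $B_i=f^i(B)$,
and $\ch(B)$ is the convex hull of $B$ in the closed disk. Sets with
disjoint convex hulls are \emph{unlinked}.

\begin{dfn}[Wandering Polygon]
A set $T\subset\ucirc$ of $N\ge3$ points is a \emph{wandering $N$-gon}
if the sets $T_0,T_1,\dots$ have $N$ points each and are pairwise
unlinked.
\end{dfn}

Thurston \cite{T} showed that there are no wandering polygons when
$d=2$. Kiwi \cite{K1,K2} proved that $N\le d$ in general, and Blokh
and Levin \cite{BL}, building on \cite{L}, extended this bound to
several polygons. In degree three, Blokh \cite{B} showed that a
wandering triangle of a lamination forces two recurrent critical
points. Blokh and Oversteegen \cite{BO} proved that wandering
triangles do occur.

\begin{dfn}[Limit Set]
A \emph{leaf} of $T$ is a chord, possibly a single point, which is a
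limit of chords joining two distinct points of $T_{i_n}$, where
$i_n\to\infty$. The set of leaves is denoted by $\LL_{\omega(T)}$.
\end{dfn}

Limits of edges of the polygons $\ch(T_i)$ are leaves. By
Lemma~\ref{limits}, so are limits of the polygons themselves.

\begin{dfn}[Critical Chords]
A chord $q=\overline{ab}$ with $a\ne b$ is \emph{critical} if
$f(a)=f(b)$. Its \emph{orbit} consists of the forward iterates of its
endpoints. We put $f^r(q)=f^r(a)$ for $r\ge1$, call $f(q)$ the
\emph{value} of $q$, and set $\omega(q)=\omega(f(q))$. The chord is
\emph{recurrent} if it meets $\omega(q)$.
\end{dfn}

The main theorem is the following.

\begin{thm}[Childers {\cite[Theorem 1.5]{C}}]\label{main}
A wandering $N$-gon $T$ has at least $N-1$ recurrent critical leaves
whose orbits are infinite and pairwise disjoint, and whose
$\omega$-limit sets all equal one set $X$. This set meets every
$p\in\LL_{\omega(T)}$.
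\end{thm}

Several polygons can be treated with almost no extra work.

\begin{dfn}[Wandering Collection]
A family $\Gamma$ of wandering polygons is a \emph{wandering
collection} if $A_i$ and $B_j$ are unlinked for all distinct
$A,B\in\Gamma$ and all $i,j\ge0$. A \emph{leaf of $\Gamma$} is a leaf
of one of its members.
\end{dfn}

Let $R$ be the largest number of recurrent critical leaves of $\Gamma$
with pairwise disjoint infinite orbits. Let $\Omega$ be the family of
$\omega$-limit sets of the recurrent critical leaves of $\Gamma$.

\begin{thm}[Childers {\cite[Theorem 1.7]{C}}]\label{several}
Every wandering collection $\Gamma$ satisfies
\[
\card(\Gamma)\le\sum_{T\in\Gamma}(\card(T)-2)\le R-\card(\Omega)
\le d-1-\card(\Omega).
\]
\end{thm}

\subsection{Earlier Ideas and the Present Proof}

We use no outside results, but we do use earlier ideas. That the
polygons must degenerate goes back to Thurston. Finding distinct
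critical values in the arcs whose lengths fall through a threshold is
Kiwi's method. Zeng \cite[\S2]{Z} gives a brief treatment of the
numerical inequality along these lines, without recurrence or
disjointness of the critical orbits. From \cite{C} we take the notions
of jump and jumping leaf, the use of last crossings of a threshold,
the idea of following a critical value inside a short arc from one
jump to the next, and the bookkeeping of Section~\ref{sec:several}.
The crossing argument in Corollary~\ref{infinite} appears in
\cite[\S2.1]{BCLOS}.

The proof is simpler than that of \cite{C} in three places.

First, we examine $f$ only near limits of the polygons, where it is a
similarity on each of at most two arcs (Lemma~\ref{local}). This
replaces the calculus of remainders, the orientation criterion, the
inductive bound on the iterates that fail to preserve orientation, the
proof that arc lengths are distinct, the metric on chords, and the
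rules by which arcs change rank.

Second, we choose in advance one point at which each group of merging
critical orbits has merged. Counting orbits then becomes counting
points, and one polygon for each orbit is enough. All $N-1$ polygons
come from one statement, Lemma~\ref{threshold}, applied twice. In
\cite[Theorem 3.6]{C} this step needs a sequence of thresholds and a
comparison of ever longer stretches of the orbit of $T$.

Third, recurrence follows because one property of $T_i$ passes to
$T_{i+1}$. No estimate of the time between jumps is needed.

\subsection{Applications: Wandering Vertices}

Let $\sim$ be a closed equivalence relation on $\ucirc$ whose classes
are pairwise unlinked and are mapped by $f$ onto classes. For example,
$\sim$ may identify the angles of external rays that land together on
a connected, locally connected Julia set. Let $F$ be the induced map
of $\ucirc/{\sim}$. A point of the quotient whose class has at least
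three elements, and which is neither preperiodic nor precritical,
gives a wandering polygon. Childers uses the two theorems above to
obtain recurrent critical points of $F$ from such points, and to bound
their number \cite[Theorems 1.14, 1.18, 1.19]{C}. We refer to his
paper for these applications.

\section{Holes of a Finite Set}

A \emph{hole} of a finite set $A\subset\ucirc$ is a component of
$\ucirc\setminus A$. The whole circle has length $1$. The following
observation is a form of \cite[Proposition 2.1]{C}.

\begin{lem}\label{disjoint}
Let $A$ and $B$ be unlinked finite sets, each with at least two holes
of length $\ge\tau$. If $H$ is a hole of $A$ and $H'$ is a hole of
$B$, both of length $\le\tau$, then $H\cap H'=\emptyset$.
\end{lem}

\begin{proof}
Let $U$ be the hole of $A$ containing $B$, and $U'$ the hole of $B$
containing $A$. Every hole of $B$ other than $U'$ has its closure in
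$U$. One of these has length $\ge\tau$, so $U$ is longer than $\tau$
and $H\ne U$. By symmetry $H'\ne U'$. Hence $H'$ lies in $U$, which is
disjoint from $H$.
\end{proof}

\subsection{Holes of a Wandering Polygon}

From now on $T$ is an $N$-gon in a wandering collection $\Gamma$,
possibly $\Gamma=\{T\}$. Sets converge in the Hausdorff metric. Two
chords \emph{cross} if they have four distinct endpoints which
alternate on the circle.

\begin{dfn}[Minor Holes, Regular Times]
A hole of $T_i$ is \emph{minor} if two other holes of $T_i$ are at
least as long. In particular, the $N-2$ shortest holes are minor,
however ties are broken. A time $i$ is \emph{regular} if $f$ carries
the minor holes of $T_i$ bijectively to the minor holes of $T_{i+1}$,
multiplying their lengths by $d$.
\end{dfn}

\begin{lem}\label{limits}
\leavevmode
\begin{enumerate}
\item Every limit of a subsequence of $(T_i)$ has at most two points,
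and the lengths of the minor holes of $T_i$ tend to $0$.
\item A leaf of $T$ crosses no chord joining two points of a set
$T_j$, and no leaf of $\Gamma$.
\item The critical leaves of $\Gamma$ have at most $d-1$ different
values. In particular, there are finitely many of them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If a limit contained three points, the centroid of their triangle
would lie in infinitely many of the disjoint sets $\ch(T_i)$. So along
any convergent subsequence the length of the third longest hole tends
to $0$. By compactness this holds along the whole sequence.

(2) A crossing survives small perturbations. It would therefore give a
crossing between chords of two different polygons $A_i$ and $B_j$,
with $A,B\in\Gamma$, and these polygons are unlinked.

(3) Critical leaves with different values have no common endpoint, so
they are disjoint by (2). Any $m$ of them cut the disk into $m+1$
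pieces. Each piece meets $\ucirc$ in a set whose length is a positive
multiple of $1/d$. Hence $m+1\le d$.
\end{proof}

\subsection{The Dynamics Near a Leaf}

The next lemma contains all that we need to know about the action of
$f$ on holes.

\begin{lem}\label{local}
Suppose that $T_i\to K$ along a subsequence.
\begin{enumerate}
\item If $f$ is injective on $K$, then all large $i$ in the
subsequence are regular.
\item Otherwise $K$ spans a critical leaf $q$. Fix $r\ge1$. For all
large $i$ in the subsequence, $T_i$ has exactly $N-2$ minor holes, and
the holes of $T_{i+r}$ are
\begin{itemize}
\item the images of these $N-2$ holes under $f^r$, each $d^r$ times as
long as the original;
\item a hole $G_i^r$ which contains $f^r(q)$ and whose length tends to
$0$;
\item a hole longer than $1/2$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m=\card(K)\le2$. Surround the points of $K$ by $m$ disjoint
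arcs with disjoint images. Take them so short that they and their
images are shorter than every complementary arc of either family. For
large $i$, the set $T_i$ lies in these arcs and meets each of them.
Thus $N-m$ of its holes lie inside the arcs, and $f$ maps them onto
holes of $T_{i+1}$, multiplying lengths by $d$. In both $T_i$ and
$T_{i+1}$ the remaining $m$ holes are longer than all the others, so
they are not minor. The $N-m$ short holes keep their order by length,
so one of them is minor exactly when its image is.

(2) Write $K=\{a,b\}$ and $w=f^r(a)=f^r(b)$, and let
$0<\e\le1/(4d^r)$. The sets $T_i$ are disjoint, so for large $i$ they
contain neither $a$ nor $b$. By Lemma~\ref{limits}(2), such a $T_i$
lies on one side of $q$. Hence for large $i$, after exchanging the
names of $a$ and $b$ if necessary,
\[
T_i\subset(a,a+\e)\cup(b-\e,b),
\]
and $T_i$ meets both arcs. Exactly $N-2$ holes lie inside these arcs.
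They are the minor holes, because the other two have length at least
$1/d-2\e>\e$. Now $f^r$ maps the two arcs by similarities onto the
disjoint arcs
\[
(w,w+d^r\e)\quad\text{and}\quad(w-d^r\e,w).
\]
So the minor holes are mapped onto holes of $T_{i+r}$. Of the two
remaining holes of $T_{i+r}$, one contains $w$ and is shorter than
$2d^r\e$, and the other is longer than $1/2$. Since $\e$ can be taken
arbitrarily small, the proof is complete.
\end{proof}

\begin{cor}\label{infinite}
Every recurrent critical leaf has an infinite orbit.
\end{cor}

\begin{proof}
Let $q=\overline{ab}$ be a recurrent critical leaf of $T$. By
Lemma~\ref{limits}(1), $T_i\to\{a,b\}$ along a subsequence. If the
orbit of $q$ is finite, then $\omega(q)$ is a cycle containing an
endpoint of $q$, say $a=f^r(a)$ with $r\ge1$. For large $i$ the hole
$G_i^r$ contains $a$, and its closure misses $b$. The chord joining
its endpoints then crosses $q$, contrary to Lemma~\ref{limits}(2).
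\end{proof}

\section{Jumping Leaves}

\subsection{The Jumps}

A time that is not regular is a \emph{jump}. Minor holes grow at
regular times and yet their lengths tend to $0$, so there are
infinitely many jumps. A limit of $\ch(T_i)$ along a sequence of jumps
is a \emph{jumping leaf} of $T$. Jumping leaves are critical by
Lemma~\ref{local}(1), so there are finitely many of them.

For each jump $i$, let $q_i$ be a jumping leaf nearest to $\ch(T_i)$.
By compactness, the distance between $\ch(T_i)$ and $q_i$ tends to
$0$. The jumps thus split into finitely many infinite subsequences
$\{i:q_i=q\}$, one for each jumping leaf $q$, and
Lemma~\ref{local}(2) applies along each of them.

\begin{lem}\label{jump}
For every large jump $i$, the value $f(q_i)$ lies in a minor hole of
$T_{i+1}$. Every other minor hole of $T_{i+1}$ is the image of a minor
hole of $T_i$, and is $d$ times as long.
\end{lem}

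\begin{proof}
Use Lemma~\ref{local}(2) with $r=1$. The hole longer than $1/2$ is not
minor, so we only have to show that $G_i^1$ is minor. If it were not,
it would be longer than the $N-2$ images. These would then be exactly
the minor holes of $T_{i+1}$, and $i$ would be regular.
\end{proof}

\subsection{Counting the Orbits of Jumping Leaves}

In this subsection $\Gamma$ is finite and non-empty. Call two jumping
leaves of members of $\Gamma$ \emph{equivalent} if their orbits meet.
This is an equivalence relation on a finite set. Orbits that meet
coincide from the meeting point on, so the orbits of the values of all
the leaves in one class have a point in common. Choose such a point
for each class, and let $W$ be the set of chosen points. Then
$\card(W)$ is the number of classes, and for each jumping leaf $q$ we
can fix $r(q)\ge1$ with
\[
f^{r(q)}(q)\in W.
\]

\begin{lem}\label{threshold}
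There is $\tau_0>0$ with the following property. If $0<\tau\le\tau_0$,
$T\in\Gamma$ and $1\le k\le\card(T)-2$, then some $T_t$ has exactly
$k$ holes shorter than $\tau$, and one of them meets $W$.
\end{lem}

\begin{proof}
Choose $i_0$ so that the description in Lemma~\ref{local}(2) is valid,
with $q=q_i$ and $r=r(q_i)$, at every jump $i\ge i_0$ of every member
of $\Gamma$. Let $\tau_0$ be the least length of a hole of the sets
$T_{i_0}$, $T\in\Gamma$. Note that $\tau_0\le1/3$.

Fix $\tau$, $T$ and $k$, and call a hole \emph{short} if it is shorter
than $\tau$. The set $T_{i_0}$ has no short holes, whereas by
Lemma~\ref{limits}(1) all late $T_i$ have at least $k$. So there is a
last time $i\ge i_0$ at which $T_i$ has fewer than $k$ short holes.
The $k$ shortest holes of $T_{i+1}$ are short and minor. If $i$ were
regular, they would be the images of $k$ short holes of $T_i$.
Therefore $i$ is a jump.

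Put $r=r(q_i)$ and $t=i+r$. By the choice of $i$, the set $T_t$ has at
least $k$ short holes. In the list of its holes given by
Lemma~\ref{local}(2), at most $k-1$ of the images are short, and the
last hole is not short. So $T_t$ has exactly $k$ short holes, and
$G_i^r$ is one of them. This hole contains $f^r(q_i)\in W$.
\end{proof}

\begin{thm}\label{count}
The members of a finite non-empty wandering collection $\Gamma$ have,
in all, at least $1+\sum_{T\in\Gamma}(\card(T)-2)$ jumping leaves with
pairwise disjoint orbits.
\end{thm}

\begin{proof}
Apply Lemma~\ref{threshold} to any one member of $\Gamma$, with
threshold $\tau_0$ and $k=1$. We get a polygon whose shortest hole
meets $W$. Let $\tau<\tau_0$ be the length of that hole, so that this
polygon has no holes shorter than $\tau$. Now apply the lemma again
with this $\tau$, to every $T\in\Gamma$ and every
$k=1,\dots,\card(T)-2$.

Altogether we have $1+\sum_{T\in\Gamma}(\card(T)-2)$ polygons. Two of
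them that come from the same member of $\Gamma$ are different
iterates, because they have different numbers of holes shorter than
$\tau$. So the polygons are pairwise unlinked. Each has at least two
holes of length $\ge\tau$, and each has a hole of length $\le\tau$
that meets $W$. By Lemma~\ref{disjoint} the latter holes are pairwise
disjoint. Hence $\card(W)\ge1+\sum_{T\in\Gamma}(\card(T)-2)$, and it
remains to take one leaf from each class.
\end{proof}

\subsection{Recurrence of Jumping Leaves}

We return to a single polygon $T$.

\begin{thm}\label{recurrence}
The jumping leaves of $T$ are recurrent and have a common
$\omega$-limit set $X$, which contains their values.
\end{thm}

\begin{proof}
Fix a jumping leaf $q$ with value $v$, and let $Y$ be the closure of
$\{v,f(v),f^2(v),\dots\}$. Then $f(Y)\subset Y$. Call a time $i$
\emph{marked} if some minor hole of $T_i$ meets $Y$. For large jumps
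$i$ we have
\begin{equation}\label{chain}
i\text{ is marked}\ \Longrightarrow\ q_i\cap Y\ne\emptyset
\ \Longrightarrow\ f(q_i)\in Y\ \Longrightarrow\
i+1\text{ is marked}.
\end{equation}
The first implication holds because the minor holes of $T_i$ come
arbitrarily close to the endpoints of $q_i$, while the finitely many
jumping leaves that miss $Y$ are at a positive distance from $Y$. The
second is the invariance of $Y$, and the third is Lemma~\ref{jump}.

A marked regular time is also followed by a marked time, since $Y$ is
invariant. Moreover, there are arbitrarily large marked times, because
$f(q_i)=v\in Y$ for infinitely many jumps $i$. By induction, all large
times are marked. Now \eqref{chain} shows that \emph{every jumping
leaf meets $Y$}.

In particular $q$ meets $Y$. So $v$ belongs to $f(Y)$, the closure of
$\{f(v),f^2(v),\dots\}$. This gives $v\in\omega(v)$, whence
$Y=\omega(q)$ and $q$ is recurrent. Any other jumping leaf $q'$ has
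$f(q')\in Y$, so $\omega(q')\subset\omega(q)$. Equality follows by
symmetry.
\end{proof}

\begin{cor}\label{meets}
The set $X$ meets every leaf of $T$.
\end{cor}

\begin{proof}
The set $X$ is forward invariant and contains all the values $f(q_i)$.
By Lemma~\ref{jump} and the definition of a regular time, from some
time on a minor hole of $T_{i+1}$ that misses $X$ is the image of a
minor hole of $T_i$ that misses $X$, and is $d$ times as long. Such
holes cannot grow forever. So for large $i$, every minor hole of $T_i$
meets $X$.

Let $p$ be the limit of chords $\overline{x_ny_n}$ with distinct
$x_n,y_n\in T_{i_n}$ and $i_n\to\infty$. We may assume that
$T_{i_n}\to K$. If $K\subset p$, then all minor holes of $T_{i_n}$
approach $p$. Otherwise $K$ has two points and $p$ is one of them.
Then the shorter arc between $x_n$ and $y_n$ contains a hole, which
approaches $p$ and is minor for large $n$. In either case $p$ meets
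the closed set $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{count}, with $\Gamma=\{T\}$, gives $N-1$ jumping leaves
with pairwise disjoint orbits. They are critical, and by
Theorem~\ref{recurrence} they are recurrent with a common
$\omega$-limit set $X$. Their orbits are infinite by
Corollary~\ref{infinite}, and $X$ meets every leaf by
Corollary~\ref{meets}.
\end{proof}

\section{Recurrent Critical Leaves of Several Wandering Polygons}
\label{sec:several}

It remains to group the members of a collection by the limit sets of
their jumping leaves.

\begin{proof}[Proof of Theorem~\ref{several}]
The first inequality holds because $\card(T)\ge3$, and the last
because $R\le d-1$ by Lemma~\ref{limits}(3). That lemma also shows
that $\Omega$ is finite.

For $X\in\Omega$, let $\Gamma_X$ consist of the members of $\Gamma$
whose jumping leaves have $\omega$-limit set $X$. By
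Theorem~\ref{recurrence}, each member lies in exactly one $\Gamma_X$.
Let $R_X$ be the largest number of recurrent critical leaves of
$\Gamma$ with $\omega$-limit set $X$ and pairwise disjoint orbits.
Then
\[
R_X\ge1+\sum_{T\in\Gamma_X}(\card(T)-2).
\]
If $\Gamma_X$ is empty, this follows from the definition of $\Omega$.
Otherwise it follows from Theorem~\ref{count} applied to the finite
subcollections of $\Gamma_X$, which also shows that $\Gamma_X$ is
finite.

Critical leaves with different $\omega$-limit sets have disjoint
orbits, and all the orbits in question are infinite by
Corollary~\ref{infinite}. Therefore
\[
R\ge\sum_{X\in\Omega}R_X\ge\card(\Omega)+\sum_{T\in\Gamma}(\card(T)-2).
\qedhere
\]
\end{proof}

\end{document}
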